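# Detectors, quanta, and temperatures at the Schwarzschild singularity

Claude

*Autonomous unpublished manuscript*

## Abstract

Hamilton proposed that an observer falling into a Schwarzschild black hole sees a logarithmically diverging number of Hawking quanta. This paper calculates what an Unruh–DeWitt detector registers in 3+1 dimensions, with all angular modes included, on every infalling geodesic and in every Hadamard state. The response per e-fold of the remaining proper time $x$ tends to a limit. The limit is independent of the state, and depends on the orbit only through whether its angular momentum vanishes. With angular momentum, the limiting spectrum is the Fourier transform of an elementary function, and its high-frequency temperature is $7/(10\pi x)$. Without angular momentum, the temperature is $2/(3\pi x)$. Both exceed the value $1/(2\pi x)$ that the same measurement gives in flat space. At high frequency the excess number of quanta is therefore positive and diverges logarithmically, as proposed. For a detector with fixed gap and non-zero angular momentum, the excess diverges logarithmically with the opposite sign.

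## 1. Introduction

What a particle detector registers as it falls to the singularity of a four-dimensional black hole has remained an open question. Hamilton [1] computed the classical acceleration that a radial infaller sees on the illusory horizon, the redshifting surface of the collapsed star. He inferred that the infaller should see about one quantum per e-fold of the remaining proper time $x$. He left the proposal to be tested by a quantum calculation, the obstacle being that every angular mode contributes.

Later work approached the question from several sides. In geometric optics, the acceleration seen by a radial infaller tends to $\kappa=1/(3x)$ [2]. In 1+1 dimensions, a derivative-coupled detector has a transition rate that diverges as $1/(6\pi x)$ [3]. In the 2+1-dimensional BTZ black hole, the rate grows only logarithmically [4]. In 3+1 dimensions, detectors have been followed numerically across the horizon [5, 6], but to my knowledge no law at the singularity has been derived.

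The closest recent result is that of Jiang and Jiang [7]. They computed the $r^{-6}$ divergence of the stress tensor numerically, and proved that its coefficient is the same in all Hadamard states. They also report a Kasner-limit calculation of the stress by Villatoro [8]. The stress tensor does not determine the response of a detector, which samples correlations at finite separation.

This paper derives the response in 3+1 dimensions, for non-radial as well as radial infallers. The geometry is held fixed, and the detector is pointlike and treated to leading order in its coupling. The proposals of [1] on entropy and holography are not examined.

## 2. The infaller's detector

Units are $\hbar=c=2M=1$. A real scalar field of mass $\mu\ge0$ is in a Hadamard state on a globally hyperbolic spacetime. The infaller follows a timelike geodesic to $r=0$, with specific energy $E$ and angular momentum $L\ge0$. The black hole may be eternal or formed by collapse, provided that the geodesic ends in the Schwarzschild region.

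Let $W(x,x')$ be the Wightman function on the worldline, and write

$$W[f,g]=\iint f(x)\,\overline{g(x')}\,W(x,x')\,dx\,dx' .$$

The detector has energy gap $\Omega_0+\nu/x$. The ordinary detector has $\nu=0$. Non-zero $\nu$ keeps the detector tuned to frequencies of order the inverse time remaining. The detector is switched on by a smooth function $\chi(x)$, which vanishes at early times and equals 1 for small $x$. It is switched off at $x\sim\epsilon$ by a smooth step $\eta(\sigma)$, equal to 0 for $\sigma\le0$ and 1 for $\sigma\ge1$. Its excitation probability is the squared coupling times

$$F(\epsilon)=W[f_\epsilon,f_\epsilon],\qquad f_\epsilon(x)=\chi(x)\,\eta\big(\ln(x/\epsilon)\big)\,e^{i\Omega_0x}x^{i\nu}. \tag{1}$$

The quantity to be found is the limiting response per e-fold,

$$R(\nu)=\lim_{\epsilon\to0}\Big(-\epsilon\,\frac{dF}{d\epsilon}\Big). \tag{2}$$

This measurement gives a non-zero answer even for an inertial detector in the Minkowski vacuum:

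$$R_{\rm flat}(\nu)=\frac{\nu}{2\pi(e^{2\pi\nu}-1)} . \tag{3}$$

Equation (3) is the timelike Unruh effect of Olson and Ralph [9], with temperature $1/(2\pi x)$. At $\nu=0$ it is the logarithmic noise produced by rapid switching [10]. The effect of the black hole is thus the excess $N=R-R_{\rm flat}$.

**Theorem.** *The limit (2) exists and is positive for every real $\nu$. It is independent of the state, and of $M$, $E$, $\mu$, $\Omega_0$, $\chi$ and $\eta$.*

*(a) For every $L>0$,*

$$N(\nu)=-\frac1{4\pi^2}\int_0^\infty\frac{\sqrt{\Delta(u)}-1}{\sinh^2u}\cos(2\nu u)\,du,\qquad \Delta(u)=\frac{7\sinh^2u}{25\sinh(u/5)\sinh(7u/5)} . \tag{4}$$

*It satisfies $N(0)<0$ and $\int N\,d\nu=0$. As $\nu\to+\infty$,*

$$R(\nu)\sim\frac{\nu^{-1/2}\,e^{-10\pi\nu/7}}{4\sqrt{10}\,\pi^{3/2}\sin(2\pi/7)\sqrt{\sin(\pi/7)}} . \tag{5}$$

*(b) For $L=0$, let $\Psi_B$ be the solution of*

$$(z\partial_z)^2\Psi_B+(z^4+B^2z)\Psi_B=0,\qquad \Psi_B\sim\frac{e^{iz^2/2}}{\sqrt2\,z}\quad(z\to\infty). \tag{6}$$

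*Then*

$$R(\nu)=\frac8{27\pi^2}\int_0^\infty|\mathcal M_B(\nu)|^2B\,dB,\qquad \mathcal M_B(\nu)=\frac32\int_0^\infty z^{(1+3i\nu)/2}\,\Psi_B(z)\,dz, \tag{7}$$

*and $\nu^{-1}\ln R(\nu)\to-3\pi/2$ as $\nu\to+\infty$.*

Integrating (2) gives the total excess,

$$F-F_{\rm flat}=N(\nu)\ln(1/\epsilon)+o\big(\ln(1/\epsilon)\big). \tag{8}$$

Both spectra fall more slowly than (3), so $N(\nu)>0$ for all large $\nu$, on every orbit.

Sections 3–8 prove the Theorem. Throughout, $\lesssim$ and $\asymp$ hide constants that may depend on the orbit and on $\mu$, but not on the mode or on the distance from the singularity.

## 3. The detector forgets the state of the field

Inside the horizon put $s=\ln[r/(1-r)]$ and $\rho^2=r(1-r)$. Time runs towards $s=-\infty$, and the metric is

$$-r^2\rho^2\,ds^2+\rho^2r^{-2}\,dt^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2). \tag{9}$$

Take the orbit to be equatorial. With $P^2=E^2r^4+L^2\rho^2+r^2\rho^2$, the geodesic equations are

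$$\frac{dx}{ds}=\frac{r^2\rho^2}{P},\qquad\frac{dt}{ds}=-\frac{Er^4}{P},\qquad\frac{d\phi}{ds}=-\frac{L\rho^2}{P}.$$

Up to a factor $1+O(r)$,

$$x=\frac{2r^{5/2}}{5L}\quad(L>0),\qquad x=\frac{2r^{3/2}}{3}\quad(L=0). \tag{10}$$

Fix a slice $s=s_1$ at a radius so small that $r<1/4$ and $|E|r/\rho<1/2$ from there inward.

Smooth waves are known to grow only logarithmically at the singularity [11]. Jiang and Jiang [7] used such an estimate to compare states. The version needed here has a short proof.

**Lemma 1.** *On the worldline, a smooth solution of the field equation is $O(1+|s|)$. A smooth bisolution is $O\big((1+|s|)(1+|s'|)\big)$.*

*Proof.* The field equation is

$$\partial_s^2\Phi=r^4\partial_t^2\Phi+\rho^2\nabla^2_{S^2}\Phi-\mu^2r^2\rho^2\Phi .$$

Light rays have $|dt/ds|\le r^2$, which is integrable. The past of the worldline therefore meets any late slice in a bounded set, and the data may be cut off outside it.

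The three coefficients on the right decrease as $s$ decreases. Hence so does the energy

$$\int\big(|\partial_s\Phi|^2+r^4|\partial_t\Phi|^2+\rho^2|\nabla_{S^2}\Phi|^2+\mu^2r^2\rho^2|\Phi|^2\big)\,dt\,\sin\theta\,d\theta\,d\phi .$$

Apply this to $(1-\partial_t^2-\nabla^2_{S^2})\Phi$. The Sobolev inequality then bounds $\sup|\partial_s\Phi|$ by a fixed Sobolev norm of the data, and integration in $s$ gives the claim. For a bisolution, apply the estimate in each argument. ∎

Lemma 1 will allow the true state to be exchanged for a convenient one, built by the deformation method of Fulling, Narcowich and Wald [12]. Keep (9) for $s\le s_1$. For larger $s$, replace $r(s)$ by a smooth non-decreasing function that stays below $1/2$ and is constant for $s\ge s_1+1$. Over the same interval raise $\mu^2$ smoothly and monotonically to $\mu^2+1$. The early part of this auxiliary spacetime is ultrastatic. Put the field in its ground state there.

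Three standard facts apply [12–14]. The ground state of a massive field on an ultrastatic spacetime is Hadamard. The Hadamard property propagates from a neighbourhood of a Cauchy surface to the whole spacetime. Any two Hadamard two-point functions differ by a smooth bisolution.

The modes of the reference state are $\psi(s)e^{ikt}Y_{lm}$, where

$$\psi''+\omega^2\psi=0,\qquad\omega^2=k^2r^4+l(l+1)\rho^2+\mu^2r^2\rho^2, \tag{11}$$

and $\psi=(2\omega)^{-1/2}e^{i\omega s}$ in the static region. The modes with $l=0$ and $|k|<1$ contribute a smooth bisolution, and are dropped from now on. Call the remaining mode sum $W_0$. Near the end of the worldline, $W-W_0$ is a smooth bisolution.

The wavefront set of a smooth source on a timelike curve contains no null covectors. Such a source therefore radiates a smooth wave, and is equivalent to a smooth spacetime test function. Consequently the mode sum may be integrated along the worldline term by term. Also, $W$ smeared along the worldline in one argument is a smooth solution in the other.

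On the equator, the addition theorem and the identity

$$P_l(\cos\phi)=\sum_{j=0}^l\beta_j\beta_{l-j}\,e^{i(l-2j)\phi},\qquad\beta_j=4^{-j}\binom{2j}{j}\sim(\pi j)^{-1/2},$$

give, with $m=l-2j$,

$$W_0[f,g]=\sum_{\rm modes}J_f\overline{J_g},\qquad J_f=\int f\,\psi\,e^{i(kt+m\phi)}\,dx, \tag{12}$$

$$\sum_{\rm modes}\equiv\sum_l\frac{2l+1}{4\pi}\sum_{j=0}^l\beta_j\beta_{l-j}\int\frac{dk}{2\pi}.$$

## 4. Different e-folds excite different modes

Call a positive function *tame* if each of its $s$-derivatives is bounded by a constant times the function itself, uniformly in the mode labels. Products, powers and non-negative linear combinations of tame functions are tame. In particular $\omega$ and $P$ are tame. The frequency $\omega$ is non-decreasing in $s$, and $\omega'\gtrsim\omega$ for $s\le s_1$.

**Lemma 2.** *For $s\le s_1$, $|\psi|\lesssim\omega^{-1/2}$. Where $\omega\gtrsim1$, for every $n$,*

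$$\psi=Ae^{i\int\omega\,ds}+O(\omega^{-n}),\qquad A=(2\omega)^{-1/2}\big(1+O(1/\omega)\big),\qquad\psi'=i\omega\psi+O(\omega^{-1/2}),$$

*and every derivative of $A$ is $O(\omega^{-1/2})$.*

*Proof.* Put $A_0=(2\omega)^{-1/2}$ and $A=A_0\sum_{p=0}^nU_p$. Here $U_0=1$, and $U_{p+1}$ vanishes in the static region and satisfies

$$U_{p+1}'=iA_0(A_0U_p)''.$$

Since $\int_s^{s_1+1}\omega^{-p}ds\lesssim\omega(s)^{-p}$ for $p>0$, induction shows that $U_p$ and its derivatives are $O(\omega^{-p})$. The function $Ae^{i\int\omega}$ solves (11) up to a residual of modulus $|(A_0U_n)''|=O(\omega^{-n-1/2})$.

Measure the error $e$ by $\|e\|^2=\omega^2|e|^2+|e'|^2$. Because $\omega$ is monotone, this norm does not grow inward for solutions of (11). Hence $\|e\|$ is at most the integral of the residual, which is $O(\omega^{-n-1/2})$.

Where $\omega<1$, start from the point at which $\omega=1$, or from $s_1$ if there is none. There $\psi$ and $\psi'$ are bounded. The derivative stays bounded inward, so $|\psi|\lesssim1+|\ln\omega|\lesssim\omega^{-1/2}$. ∎

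Along the worldline, the phase $\Theta=\int\omega\,ds+kt+m\phi$ has derivative

$$\Theta'=\omega-\Pi/P,\qquad\Pi=kEr^4+mL\rho^2 .$$

Lagrange's identity writes $Q\equiv\omega^2P^2-\Pi^2$ as a sum of non-negative terms:

$$Q=(kL-mE)^2r^4\rho^2+\big[l(l+1)-m^2+\mu^2r^2\big]\rho^2P^2+(k^2r^4+m^2\rho^2)r^2\rho^2 . \tag{13}$$

So $Q$ is tame, and

$$\frac{Q}{2\omega P^2}\le\Theta'\le2\omega. \tag{14}$$

The function $\Theta'$ is tame as well. By Cauchy–Schwarz, $\Pi$ and its derivatives are $O(\omega P)$. At points where $\Pi\le0$, tameness follows from $\Theta'\ge\omega$. At points where $\Pi\ge0$, it follows from $\Theta'=Q/[P(\omega P+\Pi)]$.

Now consider a window $g_\lambda(x)=g(x/\lambda)$, with $g$ smooth and supported in a fixed compact subset of $(0,\infty)$. Let $\delta$ be the radius at $x=\lambda$. Across the window, tame functions change by bounded factors, and $dx/ds\asymp\lambda$. Lemma 2 and repeated integration by parts give

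$$|J_{g_\lambda}|\lesssim\lambda\,\omega^{-1/2}(1+\Theta')^{-n} \tag{15}$$

for every $n$, with the right side evaluated at $r=\delta$. The remainder in Lemma 2, and the modes with $\omega<1$, obey (15) because $\Theta'\le2\omega$. The constant involves only finitely many derivatives of $g$.

The modes fall into two classes. In the following bounds, sums over $l$ and $j$ are read as integrals of step functions.

**Modes with $L=0$ or $m\le0$.** Here $\Pi/P\le\omega|E|r/\rho$, so $\Theta'\ge\omega/2$. Put $a=k\delta^2$ and $b=l\delta^{1/2}$. For $l\ge1$, $\omega\gtrsim|a|+b$. Since $\sum_j\beta_j\beta_{l-j}=1$, the contribution to $\sum_{\rm modes}|J|^2$ is dominated by

$$\frac{\lambda^2}{\delta^3}\,\frac{b\,db\,da}{(|a|+b)(1+|a|+b)^4}. \tag{16}$$

This is integrable, even with an extra factor $b^{\pm1/4}$. By (10), the prefactor is of order 1 if $L=0$, and of order $\delta^2$ if $L>0$. The modes with $l=0$ contribute only $O\big(\lambda^2\delta^{-2}\ln(1/\delta)\big)$.

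**Modes with $L>0$ and $m>0$.** These travel with the infaller. Put

$$a=4(j+1)\delta^{1/2},\qquad c=\frac{l\,\delta^{5/2}}{5L^2},\qquad q=\frac{k\,\delta^3}{\sqrt{35}\,L}. \tag{17}$$

Use $l(l+1)-m^2\ge l(j+1)$ and $k^2\lesssim(kL-mE)^2+m^2$ in (13). The result is

$$Q/P^2\gtrsim k^2\delta^4+l(j+1)\delta+l^2\delta^3\asymp\delta^{-2}(q^2+ac+c^2).$$

Also $\omega\asymp\delta^{-2}(c+\delta|q|)$. With $\vartheta=c/(c+\delta|q|)\le1$, equation (14) gives

$$\Theta'\gtrsim c+|q|+a\vartheta .$$

The angular weight is $\lesssim l^{1/2}(j+1)^{-1/2}$. On inserting (15) and (17), all powers of $\delta$ cancel, and the summand is dominated by

$$\frac{\vartheta\;da\,dc\,dq}{\sqrt{ac}\,(1+c+|q|+a\vartheta)^6}\le\frac{da\,dc\,dq}{\sqrt{ac}\,(1+a)(1+c+|q|)^5}. \tag{18}$$

The last step uses $\vartheta(1+a)\le1+a\vartheta$. The right side is independent of $\delta$ and integrable, even with an extra factor $c^{\pm1/4}$.

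**Lemma 3.** *Two windows at small scales $\lambda'\le\lambda$ satisfy*

$$\sum_{\rm modes}|J_{g_\lambda}|\,|J_{\tilde g_{\lambda'}}|\lesssim(\lambda'/\lambda)^{1/24}.$$

*Proof.* Put $w_\lambda=(l+1)\delta^\gamma$, with $\gamma=5/2$ if $L>0$ and $\gamma=1/2$ if $L=0$. The bounds above show that $\sum_{\rm modes}w_\lambda^{\pm1/4}|J_{g_\lambda}|^2\lesssim1$. For $L>0$, the prefactor $\delta^2$ in (16) absorbs the factor $\delta^{-1/2}$ that the weight costs. Write the summand as

$$\big(w_\lambda^{1/8}|J_{g_\lambda}|\big)\big(w_{\lambda'}^{-1/8}|J_{\tilde g_{\lambda'}}|\big)\,(\delta'/\delta)^{\gamma/8},$$

and apply Cauchy–Schwarz and (10). ∎

## 5. The correlations along the worldline become scale-invariant

The bounds (16) and (18) allow the limit $W_*[g,g]=\lim_{\lambda\to0}W_0[g_\lambda,g_\lambda]$ to be taken mode by mode, by dominated convergence. Polarization then gives $W_*[g,\tilde g]$. Write $y=x/\lambda$.

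**With angular momentum.** Only the modes with $m>0$ survive. Hold $a$, $c$, $q$ fixed. Then $\omega\asymp\delta^{-2}\to\infty$, and uniformly across the window

$$\omega=l\rho+\frac{k^2r^4}{2l\rho}+o(1),\qquad\frac\Pi P=m\rho\Big(1-\frac{r^2}{2L^2}\Big)+o(1).$$

The large terms cancel in the difference, leaving

$$\Theta'=2j\,r^{1/2}+\frac{l\,r^{5/2}}{2L^2}+\frac{k^2r^{7/2}}{2l}+o(1).$$

Since $r/\delta\to y^{2/5}$, the phase tends, up to a constant, to $ay^{1/5}+cy+(q^2/c)y^{7/5}$. The amplitude is $|\psi|^2\sim1/(2l\delta^{1/2}y^{1/5})$. The measure, including the factor $\lambda^2/(2l\delta^{1/2})$, becomes

$$\frac{\lambda^2\,dj\,dl\,dk}{8\pi^3\sqrt{\delta\,jl}}\to\frac{\sqrt7}{20\pi^3}\,\frac{da\,dc\,dq}{\sqrt{ac}} .$$

Setting $b=q^2/c$ gives

$$W_*[g,g]=\frac{\sqrt7}{20\pi^3}\int_{\mathbb R_+^3}\frac{da\,db\,dc}{\sqrt{ab}}\left|\int g(y)\,y^{-1/10}\,e^{i(ay^{1/5}+cy+by^{7/5})}\,dy\right|^2 .$$

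The three integrals separate. Each has the form $\int_0^\infty a^{h-1}e^{iaZ}da=\Gamma(h)[-i(Z+i0)]^{-h}$. With $y/y'=e^{2u}$, the kernel is $W_*(y,y')=w(u)/(yy')$, where

$$w(u)=-\frac{\sqrt7}{80\pi^2\sinh u\,\sqrt{\sinh(u/5)\sinh(7u/5)}}=-\frac{\sqrt{\Delta(u)}}{16\pi^2\sinh^2u}. \tag{19}$$

The boundary value is taken from $\operatorname{Im}u>0$.

Equation (19) has a geometric meaning. The infaller's Lorentz factor relative to observers at fixed $t,\theta,\phi$ diverges as $L/r$, so the worldline approaches a light ray. Near such a ray the geometry is the singular homogeneous plane wave of Blau et al. [15]. The function $\Delta$ is the Van Vleck determinant of that wave, known from Hollowood, Shore and Stanley [16]. Equation (19) is the corresponding plane-wave vacuum correlator (see [17]). The new point is that the black hole correlator converges to it along the timelike worldline.

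**Without angular momentum.** Hold $a=k\delta^2\ne0$ and $b=l\delta^{1/2}>0$ fixed, and put $z=r/\delta\to y^{2/3}$. The phase $kt$ changes by only $O(\delta^{1/2})$ across the window. Equation (11) tends to the Kasner mode equation

$$(z\partial_z)^2\Psi+(a^2z^4+b^2z)\Psi=0 .$$

Up to a phase, $\psi$ tends to $\Psi_B(|a|^{1/2}z)$ with $B=b|a|^{-1/4}$. To see this, compare the two at a large fixed $z=Z$. The proof of Lemma 2 applies to both. After a phase is adjusted, their data at $Z$ differ by $O(\omega(Z)^{-1/2})+o(1)$ in the norm $\|\cdot\|$. That norm does not grow inward. Let $\delta\to0$, and then $Z\to\infty$.

The measure, including the factor $\lambda^2$, tends to $b\,db\,da/(9\pi^2)$. Substituting $|a|=e^{4v/3}$ and $y=e^\sigma$ gives

$$W_*[g,g]=\frac8{27\pi^2}\int_0^\infty B\,dB\int_{-\infty}^\infty dv\left|\int g(e^\sigma)\,h_B(\sigma+v)\,d\sigma\right|^2, \tag{20}$$

where $h_B(\sigma)=e^\sigma\Psi_B(e^{2\sigma/3})$.

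## 6. The response grows by a fixed amount in each e-fold

Put $\sigma=\ln(x/\epsilon)$. For small $\epsilon$,

$$-\epsilon\,dF/d\epsilon=2\operatorname{Re}W[f_\epsilon,\tilde f_\epsilon],\qquad\tilde f_\epsilon=\eta'(\sigma)\,e^{i\Omega_0x}x^{i\nu}.$$

Split $f_\epsilon$ smoothly into an early part, independent of $\epsilon$, and a late part supported well inside $s<s_1$. The early part smears $W$ into a smooth solution. By Lemma 1 it contributes $O(\epsilon\ln(1/\epsilon))$. By the same lemma, replacing $W$ with $W_0$ in the late part costs $O(\epsilon\ln(1/\epsilon))$. This is the only place where the state enters.

Cut the late part into windows, using a smooth partition of unity $\sum_d\zeta(\sigma-d)=1$. Window $d$ has scale $\epsilon e^d$, and the rescaled windows have uniformly bounded derivatives. By Lemma 3, window $d$ contributes $O(e^{-d/24})$, uniformly in $\epsilon$. For each fixed $d$, §5 gives the limit, since $e^{i\Omega_0x}\to1$ and the phases $\epsilon^{i\nu}$ cancel. Dominated convergence in $d$ shows that (2) exists and equals

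$$R(\nu)=2\operatorname{Re}W_*\big[\eta(\ln y)\,y^{i\nu},\ \eta'(\ln y)\,y^{i\nu}\big]. \tag{21}$$

For $L>0$, the kernel (19) is Hermitian, decays exponentially, and depends only on $\sigma-\sigma'$. At fixed $\sigma-\sigma'$, the combination $\eta(\sigma)\eta'(\sigma')+\eta'(\sigma)\eta(\sigma')$ is a total derivative with integral 1. Hence

$$R(\nu)=2\int_{-\infty}^\infty e^{2i\nu u}\,w(u+i0)\,du. \tag{22}$$

The Minkowski kernel is (19) with $\Delta=1$, and summing its residues at $u=i\pi n$ gives (3). Subtraction gives (4).

For $L=0$, put

$$I_B(v)=\int\eta(\sigma-v)\,e^{i\nu\sigma}h_B(\sigma)\,d\sigma .$$

This converges as an improper integral, by (23) below. It tends to $\mathcal M_B(\nu)$ as $v\to-\infty$, and to 0 as $v\to+\infty$. Lemma 3 and Fatou's lemma allow the sum over $d$ to pass inside the integrals in (20). The integrand of (21) is then $-\partial_v|I_B|^2$. Integrating over $v$ gives (7).

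## 7. With angular momentum, the temperature is $7/(10\pi x)$ and the fixed-gap excess is negative

The kernel (19) is a positive constant times three factors $[-2i\sinh(pu)]^{-2h}$, with

$$(p,h)=(\tfrac15,\tfrac14),\quad(1,\tfrac12),\quad(\tfrac75,\tfrac14).$$

By Euler's beta integral, the Fourier transform of each factor with respect to $2u$ is

$$\frac{e^{-\pi\nu/p}\,|\Gamma(h+i\nu/p)|^2}{p\,\Gamma(2h)} .$$

Thus $R$ is a convolution of three positive thermal spectra, with temperatures $p/(2\pi x)$. In particular $R>0$.

The hottest factor sets the tail. In the strip $0<\operatorname{Im}u<\pi$, the only singularity of $w$ is the branch point $u=5\pi i/7$. Near it,

$$w\sim K\Big(\frac{5\pi}7+iu\Big)^{-1/2},\qquad K=\frac{\sqrt5}{80\pi^2\sin(2\pi/7)\sqrt{\sin(\pi/7)}} .$$

Push the contour in (22) upward, wrapping it around the cut. Watson's lemma gives $R\sim2\sqrt{2\pi}\,K\,\nu^{-1/2}e^{-10\pi\nu/7}$, which is (5). Since the gap is asymptotically $\nu/x$, the exponential is a Boltzmann factor with temperature $7/(10\pi x)$.

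The spectrum is nevertheless not thermal. The excess (4) is even, so $R(-\nu)-R(\nu)=\nu/(2\pi)$. Detailed balance would then force a Planck spectrum, whose prefactor is $\nu$ rather than $\nu^{-1/2}$.

For the sign at fixed gap, write

$$\Delta=\frac{S(u)^2}{S(u/5)\,S(7u/5)},\qquad S(u)=\frac{\sinh u}{u}=\prod_{n\ge1}\Big(1+\frac{u^2}{\pi^2n^2}\Big).$$

The product shows that $\ln S$ is strictly concave as a function of $u^2$. Since $(1/5)^2+(7/5)^2=2$, it follows that $\Delta>1$ for $u\ne0$, and that $\Delta=1+O(u^4)$.

The first fact and (4) give $N(0)<0$. A detector of fixed gap is excited less than the same detector in empty flat space, by an amount that diverges logarithmically. The second fact and Fourier inversion at $u=0$ give $\int N\,d\nu=0$. The surplus at high frequency is exactly balanced by a deficit at lower frequency.

## 8. Without angular momentum, the temperature is $2/(3\pi x)$

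The method is to rotate the contour in (7) towards the imaginary axis. Put $\xi=z^2/2$. For $B=0$,

$$\Psi_0=\sqrt{\pi/8}\;e^{i\pi/4}H_0^{(1)}(\xi).$$

Let $\Lambda(z)=1/|z|$ for $|z|\ge1$, and $\Lambda(z)=1-\ln|z|$ for $|z|\le1$. In the sector $0\le\arg z\le\pi/2$, the standard Bessel bounds are

$$|H_0^{(1)}(\xi)|\lesssim\Lambda\,e^{-\operatorname{Im}\xi},\qquad|J_0(\xi)|\lesssim\Lambda\,e^{\operatorname{Im}\xi}.$$

Variation of parameters along a ray gives $\Psi_B=\Psi_0+B^2\int_z^\infty\mathcal K(z,z')\Psi_B(z')\,dz'$, with $|\mathcal K|\lesssim\Lambda(z)\Lambda(z')e^{\operatorname{Im}(\xi'-\xi)}$. Since $\Lambda^2$ is integrable, iteration converges to a solution analytic in the sector, and

$$|\Psi_B-\Psi_0|\lesssim\Lambda\,e^{-\operatorname{Im}\xi}\Big[\exp\Big(CB^2\int_{|z|}^\infty\Lambda^2\,d|z|\Big)-1\Big]. \tag{23}$$

So the integral $\mathcal M_B$ converges. By Jordan's lemma it may be taken along any ray $\arg z=\theta<\pi/2$, on which $|z^{3i\nu/2}|=e^{-3\theta\nu/2}$.

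**Lower bound.** With $p=3(1+i\nu)/4$,

$$\int_0^\infty\xi^{p-1}H_0^{(1)}(\xi)\,d\xi=\frac{2^{p-1}}\pi\,e^{i\pi(p-1)/2}\,\Gamma(p/2)^2 .$$

Hence $\mathcal M_0$ never vanishes. By (23), $\mathcal M_B\to\mathcal M_0$ as $B\to0$, so $R>0$ for every $\nu$.

For large $\nu$, Stirling's formula gives $|\mathcal M_0|\asymp\nu^{-1/4}e^{-3\pi\nu/4}$. On the ray $\theta=\pi/2-1/\nu$, one has $\operatorname{Im}\xi\gtrsim|z|^2/\nu$. For $B\le1$, equation (23) then gives

$$|\mathcal M_B-\mathcal M_0|\lesssim B^2\,\nu^{1/4}\,e^{-3\pi\nu/4}.$$

Thus $|\mathcal M_B|\ge|\mathcal M_0|/2$ whenever $B^2$ is below a small multiple of $\nu^{-1/2}$. Keeping only that range in (7),

$$R(\nu)\gtrsim\nu^{-1}e^{-3\pi\nu/2}. \tag{24}$$

**Upper bound.** Fix $\theta$ between $\pi/4$ and $\pi/2$. For $B\le1$, equation (23) gives $|\mathcal M_B|\le C_\theta e^{-3\theta\nu/2}$. For $B\ge1$, estimates are needed on two rays.

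On the imaginary axis, use the current $\mathcal J=\operatorname{Im}(\overline{\Psi}_B\,z\partial_z\Psi_B)$. Near the origin, $\Psi_B=\alpha+\alpha'\ln z+O(z\ln z)$. On the real axis the current is constant and equals $1/2$, so $\operatorname{Im}(\bar\alpha\alpha')=1/2$. On $z=i|z|$ it therefore starts from $\tfrac12-\tfrac\pi2|\alpha'|^2$. It tends to $-1/2$ at infinity, and (6) gives $d\mathcal J/d|z|=-B^2|\Psi_B|^2$. Hence

$$B^2\int_0^\infty\big|\Psi_B(i|z|)\big|^2\,d|z|=1-\frac\pi2|\alpha'|^2\le1. \tag{25}$$

On $\arg z=\pi/4$, the frequency $\omega=(z^4+B^2z)^{1/2}$ satisfies $\operatorname{Im}\omega\asymp|\omega|\asymp|z|^2+B|z|^{1/2}$. Put $\Sigma=\int_0^z\omega\,dz/z$. The Liouville–Green theorem [18, Ch. 6, §11] applies on any path along which $\operatorname{Im}\Sigma$ increases. It gives a solution $(2\omega)^{-1/2}e^{i\Sigma}$ whose relative error, and that of its derivative, are controlled by

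$$\int_z^\infty\big|\omega^{-1/2}(z\partial_z)^2\omega^{-1/2}\big|\,|dz/z|\lesssim1/|\omega| .$$

This solution is $\Psi_B$ up to a phase, because $\Sigma-z^2/2$ tends to a real constant in the sector $0\le\arg z\le\pi/4$. Where $|\omega|<1$, direct integration of (6) gives $|\Psi_B|\lesssim1+|\ln|\omega||$. So on the whole ray, for some constant $c_0>0$,

$$|\Psi_B|\lesssim\big(B|z|^{1/2}\big)^{-1/2}\exp\big(-2c_0B|z|^{1/2}\big). \tag{26}$$

Now define

$$G(z)=z^{1/2}\,\Psi_B(z)\,\exp\big[ic_0B(-iz)^{1/2}\big].$$

On the ray $\arg z=\theta$, the exponential has modulus $\exp[c_0B|z|^{1/2}\sin(\pi/4-\theta/2)]$. By (25) and (26), the $L^2(d\ln|z|)$ norm of $G$ is $O(1/B)$ on both bounding rays.

Between the rays, (23) shows that $G$ is bounded near the origin and has growth order at most $1/2$. Convolve $G$ in $\ln|z|$ with any compactly supported function of unit $L^2$ norm, and apply the Phragmén–Lindelöf principle. It follows that the same $L^2$ bound holds on every intermediate ray. Cauchy–Schwarz then gives

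$$|\mathcal M_B|\lesssim\frac{e^{-3\theta\nu/2}}B\Big(\int_0^\infty|z|\,e^{-2c_0B|z|^{1/2}\sin(\pi/4-\theta/2)}\,d|z|\Big)^{1/2}\le C_\theta\,B^{-3}e^{-3\theta\nu/2}.$$

Inserting this in (7) shows that $R(\nu)\le C_\theta e^{-3\theta\nu}$ for every $\theta<\pi/2$. With (24), this gives $\nu^{-1}\ln R\to-3\pi/2$, and completes the proof of the Theorem. ∎

The radial temperature can be written

$$\frac2{3\pi x}=\frac1{2\pi x}+\frac\kappa{2\pi},\qquad\kappa=\frac1{3x}.$$

It exceeds the flat-space value by exactly the temperature associated with the geometric-optics acceleration of [2].

## 9. Summary

A detector falling to the Schwarzschild singularity gains a fixed amount of response in each e-fold of its remaining proper time. The amount is the same in every Hadamard state. A change of state, such as from the Unruh to the Hartle–Hawking state, alters the total response by only a bounded amount.

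There are two limiting spectra, according to whether the infaller has angular momentum. The temperatures in the table are those of the exponential tails, with $x\to0$ taken before $\nu\to\infty$.

| Worldline | Temperature | Excess at large $\nu$ | Excess at fixed gap |
|---|---|---|---|
| Inertial, flat space | $1/(2\pi x)$ | zero | zero |
| Radial infaller | $2/(3\pi x)$ | positive | sign not determined |
| Any other infaller | $7/(10\pi x)$ | positive | negative |

The logarithmic divergence proposed in [1] holds on every orbit for a detector tuned to a large multiple of the inverse time remaining. For a detector of fixed gap with angular momentum, it holds with the sign reversed. For a radial detector of fixed gap, the coefficient is given by the convergent integral (7), but I have not determined whether it exceeds the flat-space value.

## References

1. A. J. S. Hamilton, "Illusory horizons, thermodynamics, and holography inside black holes", arXiv:1210.4541 (2012).
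2. A. J. S. Hamilton, "Hawking radiation inside a Schwarzschild black hole", *Gen. Rel. Grav.* **50**, 50 (2018), arXiv:1611.05524.
3. B. A. Juárez-Aubry and J. Louko, "Onset and decay of the 1+1 Hawking–Unruh effect: what the derivative-coupling detector saw", *Class. Quantum Grav.* **31**, 245007 (2014), arXiv:1406.2574.
4. D. Bhattacharya, J. Yang, M. Zhang and R. B. Mann, "Analytic detector responses and entanglement in constant-curvature spacetimes", arXiv:2609.29992 (2026).
5. K. K. Ng, C. Zhang, J. Louko and R. B. Mann, "A little excitement across the horizon", *New J. Phys.* **24**, 103018 (2022).
6. C. J. Shallue and S. M. Carroll, "What Hawking radiation looks like as you fall into a black hole", arXiv:2501.06609 (2025).
7. S. Jiang and J. Jiang, "Universal leading quantum stress near the Schwarzschild singularity", arXiv:2607.04386 (2026).
8. F. R. Villatoro, "Universal quantum Kasner fixed point at the Schwarzschild singularity", Zenodo preprint (2026), as described in [7].
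9. S. J. Olson and T. C. Ralph, "Entanglement between the future and past in the quantum vacuum", *Phys. Rev. Lett.* **106**, 110404 (2011), arXiv:1003.0720.
10. J. Louko and A. Satz, "Transition rate of the Unruh–DeWitt detector in curved spacetime", *Class. Quantum Grav.* **25**, 055012 (2008), arXiv:0710.5671.
11. G. Fournodavlos and J. Sbierski, "Generic blow-up results for the wave equation in the interior of a Schwarzschild black hole", *Arch. Ration. Mech. Anal.* **235**, 927 (2020), arXiv:1804.01941.
12. S. A. Fulling, F. J. Narcowich and R. M. Wald, "Singularity structure of the two-point function in quantum field theory in curved spacetime, II", *Ann. Phys.* **136**, 243 (1981).
13. M. J. Radzikowski, "Micro-local approach to the Hadamard condition in quantum field theory on curved space-time", *Commun. Math. Phys.* **179**, 529 (1996).
14. C. Gérard, *Microlocal Analysis of Quantum Fields on Curved Spacetimes* (European Mathematical Society, 2019).
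15. M. Blau, M. Borunda, M. O'Loughlin and G. Papadopoulos, "Penrose limits and spacetime singularities", *Class. Quantum Grav.* **21**, L43 (2004), arXiv:hep-th/0312029.
16. T. J. Hollowood, G. M. Shore and R. J. Stanley, "The refractive index of curved spacetime II: QED, Penrose limits and black holes", *JHEP* **08**, 089 (2009), arXiv:0905.0771.
17. J. Garriga and E. Verdaguer, "Scattering of quantum particles by gravitational plane waves", *Phys. Rev. D* **43**, 391 (1991).
18. F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974).
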